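\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of injectivity, stability,\\and positive definiteness for max filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max filtering turns a group $G$ of linear isometries of $\R^d$ into a family of $G$-invariant features.
We give short proofs of the three main theorems of Mixon and Qaddura about these features: injectivity for $2d$ generic templates, a distortion bound for Gaussian templates when $G$ is finite, and the characterization of positive definiteness.
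Our proof of the distortion bound also lowers the exponent of $|G|$ from $5/2$ to $2$.
\end{abstract}

\section{Introduction}

A vector that represents a data point often carries arbitrary choices, such as a labeling of vertices or an orientation of axes.
When these choices are permuted by a group $G\leq\operatorname{O}(d)$, the data point is really an orbit $[x]:=G\cdot x$.
If the orbits are closed, they form a metric space $\R^d/G$ under
\[
d([x],[y]):=\min_{q\in[y]}\|x-q\|.
\]
Euclidean algorithms become available once this space is mapped into $\R^n$, and their guarantees degrade according to the following quantity.

\begin{definition}
The \textbf{distortion} $\kappa(f)$ of $f\colon\R^d/G\to\R^n$ is the infimum of $\beta/\alpha$ over all $\alpha,\beta>0$ for which
\[
\alpha\cdot d([x],[y])\leq\|f([x])-f([y])\|\leq\beta\cdot d([x],[y])
\qquad\forall x,y\in\R^d.
\]
\end{definition}

Cahill, Iverson, Mixon and Packer~\cite{CIMP} proposed the following maps for this purpose.

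\begin{definition}
Let $G\leq\operatorname{O}(d)$.
\begin{itemize}
\item[(a)]
\textbf{Max filtering} is the pairing $\llangle[x],[z]\rrangle:=\sup_{p\in[x]}\langle p,z\rangle$, which we abbreviate $h_x(z)$.
\item[(b)]
The \textbf{max filter bank} with \textbf{templates} $z_1,\ldots,z_n\in\R^d$ is $\Phi([x]):=\{h_x(z_i)\}_{i=1}^n$.
\end{itemize}
\end{definition}

Directly from the definition, $h_x(z)=h_z(x)$, and $h_x$ is continuous, subadditive and positively homogeneous.
Suppose the orbits of $G$ are closed.
Then they are compact, so the supremum is attained, and expanding a square gives
\begin{equation}
\label{eq.polarization}
d([x],[y])^2=\|x\|^2+\|y\|^2-2h_x(y).
\end{equation}
Also, the compact group $\overline G$ has the same orbits as $G$, because $\overline G\cdot x\subseteq\overline{[x]}=[x]$.

Mixon and Qaddura~\cite{MQ} proved three main theorems about max filtering, one for each property in our title.
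We reprove all three in full.
The three proofs are independent of one another, and they invoke only textbook results.

\subsection{Outline and relevance of results}

\begin{itemize}
\item
Section~\ref{sec.injectivity} proves that $2d$ generic templates separate closed orbits (Theorem~5 in~\cite{MQ}).
The crux is that $h_x$ and $h_y$ cannot agree on an open set unless $[x]=[y]$.
In~\cite{MQ}, this is shown by differentiation, using the subgradient of max filtering and the regularity of nearest point projections onto submanifolds~\cite{DH}.
We replace this with one inequality along a ray (Lemma~\ref{lem.ray}).
The remaining dimension count is the lift-and-project argument of~\cite{BCE,DG,CIMP}, which we include.

\item
Section~\ref{sec.stability} bounds the distortion for Gaussian templates when $G$ is finite (Theorem~32 in~\cite{MQ}).
We retain the Voronoi characteristic from~\cite{MQ}, as well as the idea of linearizing on Voronoi cells.
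The proof there then discards most templates by pigeonhole, applies Gaussian concentration and a singular value estimate from~\cite{Wang}, and tracks constants in an appendix.
We keep every template, after which the usual net argument for tall random matrices~\cite{LPRT,Vershynin} applies directly.
The resulting bound is also stronger (Theorem~\ref{thm.distortion}).
As $n\to\infty$, it is of order at most $|G|^2\log^{1/2}(e|G|)$, while the general bound recorded in~\cite{BDMQV,Anderson} is of order $|G|^{5/2}\log^{1/2}(e|G|)$.

\item
Section~\ref{sec.pos def} determines when max filtering is a positive definite kernel (Theorem~38 in~\cite{MQ}).
The proof in~\cite{MQ} passes through geodesics in orbit spaces and a curvature criterion for polarity~\cite{GL}.
We instead use Gram matrices to construct a convex cone on which max filtering is the inner product (Lemma~\ref{lem.cone}).
Larotonda and Tam~\cite{LT} recently characterized the groups that admit such a cone, building on~\cite{Gichev,Niezgoda,Steerneman}.
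We give a direct proof of the part of their theorem that we need (Lemma~\ref{lem.weyl}).
\end{itemize}

\section{Injectivity}
\label{sec.injectivity}

A property holds for \textbf{generic} templates if it holds outside the zero set of some nonzero polynomial in their entries.
This section proves the following.

\begin{theorem}[Theorem~5 in~\cite{MQ}]
\label{thm.injectivity}
Let $G\leq\operatorname{O}(d)$.
\begin{itemize}
\item[(a)]
If $G$ has an orbit that is not closed, then no continuous map from $\R^d/G$ to a $T_1$ space is injective.
\item[(b)]
If the orbits are the spheres about the origin, then any one nonzero template gives an injective max filter.
\item[(c)]
If the orbits are closed and $n\geq2d$, then $\Phi$ is injective for generic $z_1,\ldots,z_n\in\R^d$.
\end{itemize}
\end{theorem}

We use some standard facts about semialgebraic sets, that is, finite Boolean combinations of sets defined by polynomial inequalities.
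For (a), see Theorem~3.4.5 in~\cite{OV}.
For the rest, see Sections~2.2 and~2.8 in~\cite{BCR} and Section~4.1 in~\cite{vdD}.

\begin{proposition}\
\label{prop.semialgebraic}
\begin{itemize}
\item[(a)]
Compact subgroups of $\operatorname{O}(d)$ are algebraic subsets of $\R^{d\times d}$.
\item[(b)]
A set defined by a first-order formula in polynomial inequalities is semialgebraic.
\item[(c)]
A semialgebraic subset of $\R^k$ has empty interior if and only if its dimension is less than $k$, in which case some nonzero polynomial vanishes on it.
\item[(d)]
Dimension adds under products.
If $L$ is semialgebraic and $\pi$ is a coordinate projection whose fibers in $L$ have dimension at most $r$, then $\dim\pi(L)\leq\dim L\leq\dim\pi(L)+r$.
\end{itemize}
\end{proposition}

The geometric content of the theorem is in the next lemma.
It says that a tie between two orbits is broken by moving the template toward the one of larger norm.

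\begin{lemma}
\label{lem.ray}
If $G$ has closed orbits and $[x]\neq[y]$, then $\{z:h_x(z)=h_y(z)\}$ has empty interior.
\end{lemma}

\begin{proof}
We may assume $\|x\|\geq\|y\|$, so that $h_y(x)<\|x\|^2$ by~\eqref{eq.polarization}.
Suppose $h_x(z)=h_y(z)$, and take $p\in[x]$ with $\langle p,z\rangle=h_x(z)$.
For every $t>0$,
\[
h_y(z+tp)
\leq h_y(z)+t\,h_y(x)
<h_x(z)+t\|x\|^2
=\langle p,z+tp\rangle
\leq h_x(z+tp).
\]
Hence $z$ is not an interior point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.injectivity}]
For (a), the fibers of such a map lift to closed subsets of $\R^d$, so the fiber containing a nonclosed orbit contains another orbit too.
For (b), we have $h_x(z)=\|x\|\|z\|$.

For (c), replace $G$ by $\overline G$.
By homogeneity, the templates for which $\Phi$ is not injective form the projection to $(\R^d)^n$ of
\[
L:=\Big\{(x,y,z_1,\ldots,z_n):\|x\|^2+\|y\|^2=1,\ [x]\neq[y],\ h_x(z_i)=h_y(z_i)\ \forall i\Big\}.
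\]
This set is semialgebraic by Proposition~\ref{prop.semialgebraic}(a) and (b).
The pair $(x,y)$ lies on a sphere of dimension $2d-1$.
Once it is fixed, Lemma~\ref{lem.ray} confines each $z_i$ to a semialgebraic set of dimension at most $d-1$.
By Proposition~\ref{prop.semialgebraic}(d),
\[
\dim L\leq(2d-1)+n(d-1)<nd.
\]
The projection of $L$ therefore has dimension less than $nd$, and Proposition~\ref{prop.semialgebraic}(c) supplies a nonzero polynomial that vanishes on it.
\end{proof}

\section{Stability}
\label{sec.stability}

\textbf{In this section, $G$ is finite of order $m$.}
We first trap $\Phi$ between the extreme values of finitely many linear maps, and then we estimate these values for Gaussian templates.

\subsection{Upper and lower Lipschitz bounds}

Let $V_x$ be the open Voronoi cell of $x$, namely, the set of $z$ for which $x$ is the only maximizer of $\langle\cdot,z\rangle$ over $[x]$.
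Let $P(G)$ be the set of points with trivial stabilizer.
It is dense, since its complement is a finite union of proper subspaces.

\begin{definition}[Definitions~18 and~28 in~\cite{MQ}]
Put $S(x,y):=\{q\in[y]:V_q\cap V_x\neq\varnothing\}$.
The \textbf{Voronoi characteristic} of $G$ is $\chi:=\max_{x,y\in P(G)}|S(x,y)|$.
\end{definition}

Note that $1\leq\chi\leq m$.
A \textbf{pattern} $\pi$ assigns to each $i\in\{1,\ldots,n\}$ an element $g_i\in G$ and a label $j_i\in\{1,\ldots,\chi\}$.
Each of the $(\chi m)^n$ patterns determines a linear map
\[
T_\pi\colon(\R^d)^\chi\to\R^n,
\qquad
T_\pi(v_1,\ldots,v_\chi):=\{\langle z_i,g_iv_{j_i}\rangle\}_{i=1}^n.
\]
Write $\mathbb S:=(S^{d-1})^\chi$ for the set of tuples of unit vectors, and put
\[
A:=\min_\pi\min_{v\in\mathbb S}\|T_\pi v\|,
\qquad
B:=\max_\pi\max_{v\in\mathbb S}\|T_\pi v\|.
\]

\begin{lemma}
\label{lem.trap}
For all $x,y\in\R^d$,
\[
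A\cdot d([x],[y])\leq\|\Phi([x])-\Phi([y])\|\leq B\cdot d([x],[y]).
\]
\end{lemma}

\begin{proof}
Assume $[x]\neq[y]$.
For the upper bound, choose representatives with $\|x-y\|=d([x],[y])$.
Two maxima differ by at most the largest difference of corresponding terms, so there are $g_i\in G$ with
\[
|h_x(z_i)-h_y(z_i)|\leq|\langle z_i,g_i(x-y)\rangle|.
\]
Now take every $v_j$ equal to $(x-y)/\|x-y\|$.

For the lower bound, continuity lets us assume $x,y\in P(G)$.
List $S(x,y)$ as $q_1,\ldots,q_\chi$, with repetitions if necessary.
We claim that every $z\in\R^d$ satisfies
\begin{equation}
\label{eq.linearize}
h_x(z)-h_y(z)=\langle z,g(x-q_j)\rangle
\qquad\text{for some $g\in G$ and some $j$.}
\end{equation}
For $z$ outside finitely many hyperplanes, $\langle\cdot,z\rangle$ has a unique maximizer $gx$ over $[x]$ and a unique maximizer over $[y]$, which we write as $gq$.
Then $g^{-1}z\in V_x\cap V_q$, so $q\in S(x,y)$ and~\eqref{eq.linearize} holds.
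The points satisfying~\eqref{eq.linearize} form a finite union of closed sets, and so the claim follows.

Applying~\eqref{eq.linearize} to each $z_i$ produces a pattern $\pi$.
Put $v_j:=(x-q_j)/\|x-q_j\|$.
Since $\|x-q_j\|\geq d([x],[y])$ for all $j$, we get $\|\Phi([x])-\Phi([y])\|\geq\|T_\pi v\|\cdot d([x],[y])$.
\end{proof}

In passing, this recovers Theorem~31 in~\cite{MQ}, which says that $n>\chi(d-1)$ generic templates make $\Phi$ bilipschitz.
Indeed, every pattern then uses some label at least $d$ times, and for generic templates the corresponding vectors $g_i^{-1}z_i$ span $\R^d$.
Thus $A>0$ by compactness.

\subsection{Distortion estimates}

\begin{theorem}
\label{thm.distortion}
Suppose $\lambda:=n/(\chi d)>1$, and let $z_1,\ldots,z_n$ be independent standard Gaussian vectors in $\R^d$.
Put
\[
K:=4e^{3/2}\chi m\log^{1/2}(e\chi m).
\]
For each $s\geq1$, we have $\kappa(\Phi)\leq K^{(\lambda+s)/(\lambda-1)}$ with probability at least $1-e^{-n}-e^{-s\chi d}$.
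\end{theorem}

\begin{proof}
For fixed $\pi$ and $v\in\mathbb S$, the vector $\xi:=T_\pi v$ is standard Gaussian in $\R^n$.
Hence $\mathbb Ee^{a\|\xi\|^2}=(1-2a)^{-n/2}$ for $a<\frac12$.
For $t>0$, Markov's inequality with $a=\frac14$ and with $a=-\frac1{2t^2}$ gives
\begin{equation}
\label{eq.tails}
\mathbb P\{\|\xi\|\geq t\sqrt n\}\leq\big(\sqrt2\,e^{-t^2/4}\big)^n,
\qquad
\mathbb P\{\|\xi\|\leq t\sqrt n\}\leq\big(\sqrt e\,t\big)^n.
\end{equation}
The unit sphere in $\R^d$ has a $\delta$-net of at most $(1+2/\delta)^d$ points (Lemma~5.2 in~\cite{Vershynin}).
Let $N_\delta\subseteq\mathbb S$ be the product of $\chi$ copies of this net.
The convex hull of $\mathbb S$ is a product of unit balls, so every $v\in\mathbb S$ has some $v'\in N_\delta$ with $v-v'\in\delta\operatorname{conv}\mathbb S$.
Then $\|T_\pi(v-v')\|\leq\delta B$ for all $\pi$, and so
\begin{equation}
\label{eq.net}
B\leq\max_{\pi,\,v\in N_\delta}\|T_\pi v\|+\delta B,
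\qquad
A\geq\min_{\pi,\,v\in N_\delta}\|T_\pi v\|-\delta B.
\end{equation}

To bound $B$, take $\delta=\frac14$ and put $\ell:=\log(e\chi m)$.
By~\eqref{eq.tails} and a union bound, the maximum in~\eqref{eq.net} exceeds $4\sqrt{n\ell}$ with probability at most
\[
(\chi m)^n\,9^{\chi d}\big(\sqrt2\,e^{-4\ell}\big)^n
\leq\big(9\sqrt2\,e^{-4}\big)^n
\leq e^{-n}.
\]
Outside this event, $B\leq\frac{16}3\sqrt{n\ell}\leq2e\sqrt{n\ell}=:B_0$.

To bound $A$, take $\delta=\epsilon:=K^{-(\lambda+s)/(\lambda-1)}<1$.
In the same way, the minimum in~\eqref{eq.net} is less than $2\epsilon B_0$ with probability at most
\[
(\chi m)^n(3/\epsilon)^{\chi d}\big(4e^{3/2}\epsilon\sqrt\ell\big)^n
=\big(3K^\lambda\epsilon^{\lambda-1}\big)^{\chi d}
=\big(3K^{-s}\big)^{\chi d}
\leq e^{-s\chi d},
\]
where the last step uses $K\geq3e$ and $s\geq1$.
Outside both events, $A\geq2\epsilon B_0-\epsilon B\geq\epsilon B_0$.
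Lemma~\ref{lem.trap} then gives $\kappa(\Phi)\leq B/A\leq1/\epsilon$.
\end{proof}

The estimate of Mixon and Qaddura follows, with their constants.

\begin{corollary}[Theorem~32 in~\cite{MQ}]
In the setting of Theorem~\ref{thm.distortion}, suppose $\lambda\geq\lambda_0>1$, and put $c:=2+\frac{\sqrt{\lambda_0}+2}{\lambda_0-1}$.
With probability at least $1-3e^{-d\sqrt\lambda}$,
\[
\kappa(\Phi)\leq\Big(4e^{3/2}\chi^{3/2}m\log^{1/2}(em)\Big)^{1+c\lambda^{-1/2}}.
\]
\end{corollary}

\begin{proof}
Take $s=2\sqrt\lambda$.
Both $n$ and $s\chi d$ are at least $d\sqrt\lambda$, which gives the probability.
The base is at least $K$, because $\log(e\chi m)\leq(1+\log\chi)\log(em)\leq\chi\log(em)$.
Finally,
\[
\frac{\lambda+s}{\lambda-1}=1+\Big(2+\frac{\sqrt\lambda+2}{\lambda-1}\Big)\lambda^{-1/2}\leq1+c\lambda^{-1/2},
\]
since $\frac{\sqrt\lambda+2}{\lambda-1}=\frac1{\sqrt\lambda-1}+\frac1{\lambda-1}$ decreases with $\lambda$.
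\end{proof}

\section{Positive definiteness}
\label{sec.pos def}

\textbf{In this section, $G$ has closed orbits.}
By the Moore--Aronszajn theorem, max filtering is a \textbf{positive definite kernel} exactly when some map $f$ from $\R^d$ to a real Hilbert space satisfies $h_x(y)=\langle f(x),f(y)\rangle$ for all $x$ and $y$.
Let $\mathfrak g$ be the Lie algebra of $\overline G$, so that $\mathfrak gx$ is the tangent space to $[x]$ at $x$.

\begin{definition}
A subspace $\Sigma\leq\R^d$ is a \textbf{section} if it meets every orbit and $\mathfrak gx\perp\Sigma$ for every $x\in\Sigma$.
A group with a section is \textbf{polar}, and its \textbf{generalized Weyl group} is $W(\Sigma,G):=\{g|_\Sigma:g\in G,\ g\Sigma=\Sigma\}$.
\end{definition}

\begin{theorem}[Theorem~38 in~\cite{MQ}]
\label{thm.pos def}
The following are equivalent:
\begin{itemize}
\item[(a)]
Max filtering is positive definite.
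\item[(b)]
$G$ has a section $\Sigma$ for which $W(\Sigma,G)$ is a finite reflection group and $\Sigma/W(\Sigma,G)$ is isometric to $\R^d/G$.
\end{itemize}
\end{theorem}

We always have $h_x(y)\geq\langle x,y\rangle$, and we say $x$ and $y$ are \textbf{aligned} when equality holds.
By~\eqref{eq.polarization}, this means $d([x],[y])=\|x-y\|$.
A set is aligned if any two of its points are.
An \textbf{Eaton cone} is an aligned closed convex cone that meets every orbit.
It necessarily meets each orbit only once.

\begin{lemma}
\label{lem.cone}
If max filtering is positive definite, then $G$ has an Eaton cone.
\end{lemma}

\begin{proof}
Take $f$ as above.
Aligned vectors have the same Gram matrix as their images under $f$, so every linear relation among them passes to their images.

Choose a linearly independent aligned set $\{x_1,\ldots,x_k\}$ with $k$ as large as possible.
Put $x_0:=x_1+\cdots+x_k$, and let $D$ be the set of points aligned with $x_0$.
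This is a closed convex cone, being defined by the inequalities $\langle x_0-p,y\rangle\geq0$ for $p\in[x_0]$.
It meets each orbit at a maximizer of $\langle x_0,\cdot\rangle$.
It remains to show that $D$ is aligned.

Subadditivity gives $h_{x_i}(x_0)\leq\sum_{j=1}^k\langle x_i,x_j\rangle=\langle x_i,x_0\rangle$.
Thus $\{x_0,\ldots,x_k\}$ is aligned, and so $f(x_0)=\sum_{i=1}^kf(x_i)$.
For $y\in D$, it follows that
\[
\sum_{i=1}^k\big(h_{x_i}(y)-\langle x_i,y\rangle\big)=h_{x_0}(y)-\langle x_0,y\rangle=0.
\]
The summands are nonnegative, so $y$ is aligned with every $x_i$.
Maximality of $k$ forces $y=\sum_{i=1}^kc_ix_i$ for some scalars $c_i$, and then $f(y)=\sum_{i=1}^kc_if(x_i)$.
Any $y'\in D$ is also aligned with every $x_i$, whence
\[
h_y(y')=\sum_{i=1}^kc_ih_{x_i}(y')=\sum_{i=1}^kc_i\langle x_i,y'\rangle=\langle y,y'\rangle.
\qedhere
\]
\end{proof}

For compact groups, the next lemma is derived in~\cite{LT} from theorems of Gichev~\cite{Gichev} and Niezgoda~\cite{Niezgoda}, and the finite case is due to Steerneman~\cite{Steerneman}.
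In the proof below, Step~1 is as in~\cite{LT}, Step~2 uses an idea from Proposition~2 in~\cite{Gichev}, and Step~3 is a version of the classical wall-crossing argument.

\begin{lemma}
\label{lem.weyl}
If $D$ is an Eaton cone, then $\Sigma:=\operatorname{span}D$ satisfies Theorem~\ref{thm.pos def}(b).
\end{lemma}

\begin{proof}
Write $W:=W(\Sigma,G)$, and note that $D$ has nonempty interior in $\Sigma$.

\medskip\noindent\textbf{Step 1: $\Sigma$ is a section.}
For $x,y\in D$ and $X\in\mathfrak g$, the function $t\mapsto\langle e^{tX}x,y\rangle$ is maximized at $0$.
Hence $\langle Xx,y\rangle=0$, and this extends to $x,y\in\Sigma$ by bilinearity.

\medskip\noindent\textbf{Step 2: $W$ is finite and $WD=\Sigma$.}
Since $D$ meets each orbit once,
\begin{equation}
\label{eq.overlap}
p\in wD\cap w'D\quad\Longrightarrow\quad w'w^{-1}p=p
\qquad(w,w'\in W).
\end{equation}
So for $w\neq w'$, the cones $wD$ and $w'D$ overlap only in a proper subspace of $\Sigma$.
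All of these cones occupy the same positive volume in the unit ball of $\Sigma$, and therefore $W$ is finite.

The smooth map $\overline G\times\Sigma\to\R^d$ given by $(g,x)\mapsto gx$ is onto.
By Sard's theorem, its differential is onto at some $(g,x)$.
The image of this differential is $g(\mathfrak gx+\Sigma)$, so Step~1 gives $\mathfrak gx=\Sigma^\perp$.
This is a maximal rank condition on a matrix that depends linearly on $x$, and so it holds for a dense set of $x\in\Sigma$.
For any such $x$, choose $g\in G$ with $gx\in D$.
Then
\[
g\Sigma^\perp=g(\mathfrak gx)=\mathfrak g(gx)\subseteq\Sigma^\perp,
\]
so $g\Sigma=\Sigma$ and $x\in WD$.
Since $WD$ is closed, it equals $\Sigma$.

\medskip\noindent\textbf{Step 3: $W$ is generated by reflections.}
Let $R$ be the subgroup generated by the reflections in $W$.
Obtain $\Omega$ from $\Sigma$ by deleting the fixed spaces of the members of $W\setminus R$.
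These finitely many subspaces have codimension at least $2$, so $\Omega$ is connected and dense.
The closed sets
\[
\bigcup_{w\in R}wD
\qquad\text{and}\qquad
\bigcup_{w\in W\setminus R}wD
\]
cover $\Sigma$, and by~\eqref{eq.overlap} they have no common point in $\Omega$.
The first meets $\Omega$, so the second does not.
But every $wD$ meets $\Omega$, and so $W=R$.

\medskip\noindent\textbf{Step 4: The quotients are isometric.}
For $x,y\in D$, we have
\[
\|x-y\|=d([x],[y])\leq\min_{w\in W}\|x-wy\|\leq\|x-y\|.
\]
Since $GD=\R^d$ and $WD=\Sigma$, both $\R^d/G$ and $\Sigma/W$ are isometric to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pos def}]
(a)$\Rightarrow$(b).
Combine Lemmas~\ref{lem.cone} and~\ref{lem.weyl}.

(b)$\Rightarrow$(a).
This direction is standard.
A closed chamber $C$ of the reflection group $W:=W(\Sigma,G)$ meets each $W$-orbit exactly once (Section~1.12 in~\cite{Humphreys}).
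Take $x$ in the interior of $C$ and $y\in C$, and let $q$ maximize $\langle x,\cdot\rangle$ over $Wy$.
No mirror strictly separates $q$ from $x$, since reflecting $q$ in it would increase $\langle x,q\rangle$.
Hence $q\in C$, and so $q=y$.
By continuity, $C$ is aligned with respect to $W$, which makes $\Sigma/W$ isometric to $C$.
We thus obtain an isometric embedding $\Psi\colon\R^d/G\to\Sigma$, and we may translate it so that $\Psi([0])=0$.
Then~\eqref{eq.polarization} gives $h_x(y)=\langle\Psi([x]),\Psi([y])\rangle$.
\end{proof}

\section{Discussion}

The arguments above recover the three main theorems of~\cite{MQ}, including the explicit constants in the distortion estimate.
That paper also gives finer Lipschitz bounds for a fixed bank and identifies cases in which they are optimal.
We did not need those results, and we have not reproved them.

Letting $n\to\infty$ in Theorem~\ref{thm.distortion} shows that for every $G\leq\operatorname{O}(d)$ of order $m$, the infimal distortion of max filter banks is at most $4e^{3/2}m^2\log^{1/2}(em^2)$.
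For dihedral groups, the limiting distortion with Gaussian templates is of order $m$~\cite{Tsoukanis}.
The best general exponent for Gaussian templates therefore lies between $1$ and $2$.
Can the factor $\chi$ be removed from $K$?

Finally, the proof of Lemma~\ref{lem.ray} is quantitative: it breaks a tie at a rate of at least $\frac12d([x],[y])^2$.
Because this rate is quadratic in the distance, it does not yield a lower Lipschitz bound for infinite groups.
See~\cite{Qaddura} for progress on that problem.

\end{document}
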